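# Centralizers of single elements in Mishchenko–Fomenko algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov proved that, for μ outside a countable union of proper subvarieties of a Cartan subalgebra, the Mishchenko–Fomenko algebra $A_\mu$ is the Poisson centralizer of a space of quadratic Hamiltonians. For a simple Lie algebra of rank at least 2, we determine all pairs $(\mu,f)$ with $f\in A_\mu$ for which $A_\mu$ is the centralizer of $f$ alone. This happens exactly when μ is regular and $f$ is not a polynomial in the Casimirs and the linear elements of $A_\mu$. We prove the analogous statement in the enveloping algebra. It follows that $A_\mu$ has exactly one quantization for every regular element of every semisimple Lie algebra.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak h$. Identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form. Then $S(\mathfrak g)=\mathbb C[\mathfrak g]$ has the Poisson bracket $\{a,b\}(x)=(x,[\nabla a(x),\nabla b(x)])$.

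For $\mu\in\mathfrak g$, the Mishchenko–Fomenko algebra $A_\mu$ is generated by the derivatives $\partial_\mu^k\Phi$, where $\Phi\in S(\mathfrak g)^{\mathfrak g}$ and $k\ge0$. It is Poisson commutative [MF]. A *quantization* of $A_\mu$ is a commutative subalgebra $\mathcal A\subset U(\mathfrak g)$ with $\operatorname{gr}\mathcal A=A_\mu$.

The element μ is *regular* if its centralizer $\mathfrak g_\mu$ has dimension $\operatorname{rk}\mathfrak g$. It need not be semisimple. For regular $\mu\in\mathfrak h$, the algebra $A_\mu$ contains the space $Q_\mu$ of elements
$$q_\eta=\sum_{\alpha>0}\frac{\alpha(\eta)}{\alpha(\mu)}\,e_\alpha e_{-\alpha},\qquad \eta\in\mathfrak h,\quad (e_\alpha,e_{-\alpha})=1 .$$

### Known results

- For regular μ, the algebra $A_\mu$ is maximal Poisson commutative. This is due to Tarasov [T1] for semisimple μ and to Panyushev and Yakimova [PY] in general.
- A quantization exists for every regular μ, by Rybnikov [R2] and Feigin, Frenkel and Toledano Laredo [FFT].
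- Rybnikov [R1] proved that $A_\mu$ is the centralizer of $Q_\mu$, and that its quantization is unique, for $\mu\in\mathfrak h$ outside a countable union of proper subvarieties.
- For $\mathfrak{gl}_n$, Tarasov [T2] proved uniqueness of the quantization for all regular $\mu\in\mathfrak h$.

To my knowledge, the generic theorem of [R1] is still the best centralizer theorem available for general $\mathfrak g$. It is the form quoted in [HKRW, §9] and used in [IMS]. A characterization by one quadratic element is known for a different algebra, the universal Gaudin subalgebra of $S(t^{-1}\mathfrak g[t^{-1}])$ [R3].

### New results

Let $C_\mu\subset S(\mathfrak g)$ be the subalgebra generated by $S(\mathfrak g)^{\mathfrak g}$ and $\mathfrak g_\mu$. Let $\mathcal C_\mu\subset U(\mathfrak g)$ be generated by the centre and $\mathfrak g_\mu$. Let $K_\mu$ be the fraction field of $A_\mu$.

**Theorem A.** *Let $\mathfrak g$ be simple of rank at least 2, let $\mu\in\mathfrak g$, and let $f\in A_\mu$. The Poisson centralizer of $f$ in $S(\mathfrak g)$ equals $A_\mu$ if and only if μ is regular and $f\notin C_\mu$. In that case the Poisson centralizer of $f$ in the field $\mathbb C(\mathfrak g)$ equals $K_\mu$.*

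**Theorem B.** *Let $\mathfrak g$ be simple of rank at least 2, let μ be regular, and let $\mathcal A$ be a quantization of $A_\mu$. The centralizer of $f\in\mathcal A$ in $U(\mathfrak g)$ equals $\mathcal A$ if and only if $f\notin\mathcal C_\mu$.*

**Corollary C.** *Let $\mathfrak g$ be semisimple and let μ be any regular element.*

1. *$A_\mu$ is the Poisson centralizer of $A_\mu\cap S^2(\mathfrak g)$. If $\mu\in\mathfrak h$, it is the Poisson centralizer of $Q_\mu$.*
2. *If $\mathfrak g$ is simple and $\mu\in\mathfrak h$, then $A_\mu$ is the Poisson centralizer of $q_\eta$ for every $\eta\in\mathfrak h\setminus\mathbb C\mu$.*
3. *$A_\mu$ has exactly one quantization. It is the centralizer in $U(\mathfrak g)$ of the symmetrization of $A_\mu\cap S^2(\mathfrak g)$.*

### Method

The proof in [R1] needs the numbers $\alpha(\gamma)\alpha(\eta)/\alpha(\mu)$, $\alpha>0$, to be linearly independent over $\mathbb Q$ for some $\gamma,\eta\in\mathfrak h$. Outside type A this is impossible for rational μ, because there are more than $\dim S^2(\mathfrak h)$ positive roots.

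We instead treat the principal nilpotent element $e$ first (§§3–6). Modulo $\mathfrak g_e$, the flows of $A_e$ are linear on compact tori, and we show that the monodromy of these tori is irreducible. A leading-term argument (§7) then gives all regular μ, in $S(\mathfrak g)$ and $U(\mathfrak g)$ at once.

Several tools are borrowed. Lax equations are solved by factorization as in Reyman and Semenov-Tian-Shansky [RS]. Cameral curves and their Prym varieties come from the theory of Hitchin systems [D]; for the monodromy of Hitchin systems in type A see [B]. Our vanishing cycles are modelled on Gabrielov's construction for sums of singularities [AGV]. Degeneration to the principal nilpotent was used for another purpose in [FFR].

## 2. Preliminaries

Until the proof of Corollary C, $\mathfrak g$ is simple of rank $l\ge2$. Let $G\subset GL(\mathfrak g)$ be the adjoint group, $T$ the torus with Lie algebra $\mathfrak h$, and $W$ the Weyl group. Roots are also regarded as vectors in $\mathfrak h$. Let $N$ be the number of positive roots, $h=2N/l$ the Coxeter number, and
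$$n=h-1 .$$
Let $e$ be the sum of the simple root vectors, and let $\rho\in\mathfrak h$ satisfy $[\rho,e]=e$.

Let $\Phi_1,\dots,\Phi_l$ be homogeneous generators of $S(\mathfrak g)^{\mathfrak g}\cong\mathbb C[\mathfrak h]^W$, and put $\chi=(\Phi_1,\dots,\Phi_l)$. Their degrees satisfy $d_1=2$, $d_l=h$, $2<d_i<h$ for $1<i<l$, and $\sum(d_i-1)=N$. We use the following classical facts [K1, K2].

- **(F1)** For regular $x$, the vectors $\nabla\Phi_i(x)$ form a basis of the abelian algebra $\mathfrak g_x$. On $\mathfrak h$, their determinant is a nonzero multiple of $\prod_{\alpha>0}\alpha$.
- **(F2)** Every regular element is conjugate to an element of $e+\mathfrak b_-$, where $\mathfrak b_-$ is the negative Borel subalgebra.
- **(F3)** If $y\in\mathfrak h$ and $\Phi_1(y)=\dots=\Phi_{l-1}(y)=0\ne\Phi_l(y)$, then $y$ is regular.
- **(F4)** Suppose $c\in W$ and $cv=\zeta v$, where $v\in\mathfrak h$ is regular and ζ is a primitive $h$-th root of unity. Then $c$ has order $h$, it fixes no nonzero vector, and its ζ-eigenspace is $\mathbb Cv$.

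Fact (F4) holds because the $\nabla\Phi_i(v)$ form an eigenbasis with eigenvalues $\zeta^{d_i-1}$.

Write
$$\Phi_i(x+z\mu)=\sum_{k=0}^{d_i-1}p^\mu_{ik}(x)z^k+\Phi_i(\mu)z^{d_i}.$$

- **(F5)** [PY, Theorem 0.1] For regular μ, the $N+l$ elements $p^\mu_{ik}$ freely generate $A_\mu$, and $A_\mu$ is a maximal Poisson-commutative subalgebra of $S(\mathfrak g)$.

We have $p^\mu_{i0}=\Phi_i$ and $p^\mu_{i,d_i-1}=\nabla\Phi_i(\mu)$. For regular μ these $2l$ elements generate $C_\mu$.

The map $\mu\mapsto p^\mu_{ik}\in S^{d_i-k}(\mathfrak g)$ is $G$-equivariant and homogeneous of degree $k$. Writing $p_{ik}=p^e_{ik}$, we obtain
$$\{\rho,p_{ik}\}=k\,p_{ik}.\tag{1}$$

**Lemma 1.** *If μ is regular and $\psi\in\mathbb C(\mathfrak g)$ commutes with $A_\mu$, then $\psi\in K_\mu$.*

*Proof.* At a general point the Poisson tensor has rank $2N$, and the $N+l$ differentials $dp^\mu_{ik}$ span a maximal isotropic subspace. This subspace must contain $d\psi$, so ψ is algebraic over $K_\mu$. For some nonzero $a\in A_\mu$, the function $a\psi$ is integral over $A_\mu$, hence is a polynomial. It commutes with $A_\mu$, so it lies in $A_\mu$ by (F5). ∎

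## 3. Cameral curves for $\mu=e$

Let $B$ be the space of tuples $p=(p_1(z),\dots,p_l(z))$ of polynomials with $\deg p_i\le d_i-1$. By (F5), the map
$$\pi:\mathfrak g\to B,\qquad \pi(x)=\chi(x+ze),$$
is dominant and identifies $\mathbb C[B]$ with $A_e$.

Define the discriminant $D$ by $D(\chi(y))=\prod_\alpha\alpha(y)$ for $y\in\mathfrak h$, the product being over all roots. It is square-free and weighted homogeneous of degree $lh$. By (F3), it has degree $l$ in the last variable, with constant leading coefficient.

Let $B^\circ\subset B$ be the set of $p$ such that $\deg p_l=n$ and $D(p(z))$ has only simple roots. Since $d_i-1<d_in/h$ for $i<l$, the polynomial $D(p(z))$ has degree $ln$ whenever $\deg p_l=n$. So $B^\circ$ is Zariski open. Points of $B^\circ$ are constructed in §4.

For $p\in B^\circ$ put
$$\Sigma^{\rm aff}=\{(z,y)\in\mathbb C\times\mathfrak h:\ \chi(y)=p(z)\}.$$
This is a $W$-cover of the $z$-line, branched over the roots of $D(p(z))$.

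**Finite branch points.** At such a root, $dD\ne0$ at $p(z)$. Hence each $y$ over it lies on exactly one root hyperplane $\beta^\perp$. Indeed, $D$ is locally a unit times the discriminant of the stabilizer $W_y$, and for degree reasons the latter has no linear term if $W_y$ has rank at least 2. Locally the curve therefore has the equation
$$\beta(y)^2=\text{unit}\cdot D(p(z)),\tag{2}$$
and the component of $y$ in $\beta^\perp$ is holomorphic in $z$. So $\Sigma^{\rm aff}$ is smooth, with local coordinate $\beta(y)$. Let $\Sigma=\Sigma_p$ be its smooth compactification.

**Points at infinity.** Substitute $z=\tau^{-h}$ and $y=\tau^{-n}v$. The equations become $\Phi_i(v)=\tau^{nd_i}p_i(\tau^{-h})$. The right side is holomorphic at $\tau=0$, and vanishes there exactly when $i<l$. By (F1) and (F3), every solution $v(\tau)$ is holomorphic, with $v(0)$ regular.

Let ζ be a primitive $h$-th root of unity. Replacing τ by $\zeta\tau$ changes $y$ by an element $c\in W$ with $cv(0)=\zeta v(0)$. Thus τ is a local coordinate on Σ, and the stabilizer of a point at infinity is generated by an element $c$ as in (F4).

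Put $\phi_i=\nabla\Phi_i(y)$. These are $W$-equivariant meromorphic maps $\Sigma\to\mathfrak h$. Let $\theta_1,\dots,\theta_l$ be the dual frame, so that $(\phi_i,\theta_j)=\delta_{ij}$.

Let $V\cong\mathbb C^N$ be the space of arrays $t=(t_{ik})$ with $1\le i\le l$ and $1\le k\le d_i-1$. Let $V_0\subset V$ be the subspace where $t_{ik}=0$ for all $k\le d_i-2$. For $u=(u_{ik})\in V^*$ put
$$\omega_u=\sum_{i,k}u_{ik}\,z^{k-1}\theta_i\,dz .$$

**Lemma 2.**

(a) *For open $U\subset\mathbb C$, the equivariant holomorphic maps $z^{-1}(U)\to\mathfrak h$ are the sums $\sum a_i(z)\phi_i$ with $a_i$ holomorphic on $U$. If the $a_i$ are polynomials, the pole order of this sum at infinity is $\max_{a_i\neq0}\,(h\deg a_i+n(d_i-1))$.*

(b) *Each $\omega_u$ is holomorphic on $\Sigma^{\rm aff}$ and has poles of order at most $h$ at infinity. The equivariant $\mathfrak h$-valued holomorphic 1-forms on Σ are exactly the $\omega_u$ with $u\in V_0^\perp$.*

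*Proof.* By (F1) and (2), $\theta_i$ has at most simple poles at the finite ramification points. If $F$ is equivariant and holomorphic, then $(F,\theta_i)$ is invariant, so it has even order at these points. It is therefore a holomorphic function of $z$. At infinity, $\phi_i=\tau^{-n(d_i-1)}\nabla\Phi_i(v(\tau))$, and the vectors $\nabla\Phi_i(v(0))$ are independent. This proves (a).

The form $\theta_i\,dz$ is holomorphic on $\Sigma^{\rm aff}$, because $dz$ vanishes at the ramification points. Conversely, if ω is equivariant and holomorphic on Σ, the invariant form $(\phi_i,\omega)$ is a polynomial in $z$ times $dz$. So ω is a combination of the forms $z^{k-1}\theta_i\,dz$ with $k\ge1$. The order of such a form at infinity is
$$n(d_i-1)-hk-1=h(d_i-1-k)-d_i .$$
This is nonnegative exactly when $k\le d_i-2$, and it equals $-d_i$ for $k=d_i-1$. Leading terms cannot cancel, since the leading coefficients of the $\theta_i$ are independent. This proves (b). ∎

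Let $Y=\ker(\exp:\mathfrak h\to T)$, and put
$$H_{\mathbb Z}=H^1(\Sigma,Y)^W,\qquad H_{\mathbb R}=H_{\mathbb Z}\otimes\mathbb R,\qquad H=H_{\mathbb Z}\otimes\mathbb C=H^1(\Sigma,\mathfrak h)^W .$$
The cup product and the Killing form give a nondegenerate skew form $\kappa\cdot\kappa'$ on $H$.

The residue of an equivariant meromorphic form at a point at infinity is fixed by $c$, so it is zero. Hence such a form defines a class in $H$ if it is holomorphic on $\Sigma^{\rm aff}$. Define a linear map $\lambda=\lambda_p:H\to V$ by
$$\kappa\cdot[\omega_u]=-2\pi\sqrt{-1}\,|W|\,\langle\lambda(\kappa),u\rangle\qquad(u\in V^*).\tag{3}$$

As $p$ moves in $B^\circ$, the $ln$ finite branch points stay distinct. So the groups $H_{\mathbb Z}$ form a local system on $B^\circ$. The map $\lambda_p$ is given by periods of the $\omega_u$, so it depends continuously on $p$.

**Lemma 3.**

(a) *λ induces an $\mathbb R$-linear isomorphism $H_{\mathbb R}\to V/V_0$.*

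(b) *The annihilator of $\lambda(H)$ in $V^*$ has dimension at most 1.*

*Proof.* (a) The cup product gives an $\mathbb R$-linear isomorphism $H^1(\Sigma,\mathbb R)\to H^0(\Sigma,\Omega^1)^*$. Tensor it with $Y$, take $W$-invariants, and use Lemma 2(b).

(b) If $u$ annihilates $\lambda(H)$, then $[\omega_u]=0$. So $\omega_u=dF$ with $F$ meromorphic, and by averaging we may take $F$ equivariant. By Lemma 2(b), $F$ is holomorphic on $\Sigma^{\rm aff}$ and has poles of order at most $n$ at infinity. By Lemma 2(a), $F$ is a constant multiple of $\phi_1$. Since $u\mapsto\omega_u$ is injective, the claim follows. ∎

## 4. The monodromy is irreducible

**Proposition 4.** *The monodromy representation of $\pi_1(B^\circ)$ on $H$ is irreducible.*

*Proof.* We use only points $p=(a,P(z))$, where $a\in\mathbb C^{l-1}$ is a fixed constant vector and $P$ is monic of degree $n$. Choose $a$ so that $b\mapsto D(a,b)$ has $l$ simple roots $b_1,\dots,b_l$. Then $p\in B^\circ$ whenever no $b_j$ is a critical value of $P$.

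**Step 1: a basis of roots.** Take a small closed disc $\mathbb D$ in the $b$-plane that meets no line through two of the $b_j$. Put
$$\Theta=\bigcup_j\operatorname{conv}(\mathbb D\cup\{b_j\}).$$
Both Θ and $\Theta\setminus\{b_1,\dots,b_l\}$ are star-shaped about the centre of $\mathbb D$. So there is a continuous map $y_0:\Theta\to\mathfrak h$ with $\chi(y_0(b))=(a,b)$. The point $y_0(b_j)$ lies on exactly one root hyperplane $\beta_j^\perp$. Let $r_j$ be the reflection in it.

The product $c$ of the $r_j$, taken in a suitable order, is the monodromy of $y_0$ along a large circle. As $b\to\infty$ along a ray, the continuation of $b^{-1/h}y_0(b)$ tends to a vector $v$ with $\chi(v)=(0,\dots,0,1)$. This vector is regular, and $cv=\zeta v$ for a primitive $h$-th root of unity ζ. Fact (F4) now has two consequences.

- The $\beta_j$ form a basis of $\mathfrak h$, because a vector orthogonal to all of them is fixed by $c$.
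- The $\beta_j$ cannot be split into two nonempty mutually orthogonal sets. Otherwise both spans would be $c$-stable, and one of them would contain the eigenline $\mathbb Cv$. Then $v$ would be orthogonal to a root.

**Step 2: cycles.** Choose distinct points $v_1,\dots,v_{n-1}$ in the interior of $\mathbb D$, no two of them collinear with any $b_j$. By Riemann's existence theorem, they are the critical values of a monic polynomial $P$ of degree $n$. Let $z_k$ be the critical point over $v_k$; it is simple. We take $(a,P)$ as base point.

Let $I_{jk}$ be the component of $P^{-1}([v_k,b_j])$ containing $z_k$. It is a smooth arc joining two points of $P^{-1}(b_j)$. These arcs have two properties.

- For fixed $k$ and $j\ne j'$, the arcs $I_{jk}$ and $I_{j'k}$ meet only at $z_k$, where they cross transversally.
- For fixed $j$, the $n-1$ arcs $I_{jk}$ have disjoint interiors and form a tree on the $n$ points of $P^{-1}(b_j)$. Indeed, the transpositions of their endpoints generate the monodromy group of $P$, which is transitive.

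Put
$$\tilde\Theta=\{(z,y_0(P(z))):P(z)\in\Theta\}\subset\Sigma^{\rm aff}.$$
All branch values of $P:\mathbb C\to\mathbb C$ and of $P\circ z:\Sigma^{\rm aff}\to\mathbb C$ lie in Θ. So the radial deformation retraction of the $b$-plane onto Θ lifts along both maps. Hence $\tilde\Theta\cong P^{-1}(\Theta)$ is contractible, and $W\tilde\Theta$ is a deformation retract of $\Sigma^{\rm aff}$. The only points of $\tilde\Theta$ with nontrivial stabilizer are the $n$ points over each $b_j$, whose stabilizer is $\{1,r_j\}$.

Orient $I_{jk}$ and lift it to an arc $\tilde I_{jk}\subset\tilde\Theta$. Then
$$\gamma_{jk}=\tilde I_{jk}-r_j\tilde I_{jk}$$
is a smooth simple closed curve, and $r_j\gamma_{jk}=-\gamma_{jk}$. Let $\delta_{jk}\in H$ be the Poincaré dual of $\sum_{w\in W}w\gamma_{jk}\otimes w\beta_j$. For $\kappa\in H$, equivariance gives
$$\int_{\gamma_{jk}}\kappa\in\mathbb C\beta_j,\qquad \delta_{jk}\cdot\kappa=|W|\Big(\beta_j,\int_{\gamma_{jk}}\kappa\Big).\tag{4}$$

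**Step 3: transvections.** Deform $P$ by moving the critical value $v_k$ along $[v_k,b_j]$, keeping the other critical values fixed. This is possible by Riemann's existence theorem. In a local coordinate $\tilde z$ at the critical point, equation (2) reads
$$\beta(y)^2=\text{unit}\cdot(\tilde z^2+v_k-b_j).$$
So at $v_k=b_j$ the curve acquires $|W|/2$ ordinary nodes. Their vanishing cycles are the disjoint curves $w\gamma_{jk}$, for $w\in W/\{1,r_j\}$. By the Picard–Lefschetz formula and (4), taking $v_k$ around $b_j$ and back acts on $H$ by
$$\kappa\mapsto\kappa+\varepsilon_j(\delta_{jk}\cdot\kappa)\,\delta_{jk},\qquad\varepsilon_j\ne0 .\tag{5}$$

**Step 4: the $\delta_{jk}$ span $H$.** Suppose $\delta_{jk}\cdot\kappa=0$ for all $j,k$. Represent κ by a smooth closed equivariant form, and let $F$ be a primitive of this form on $\tilde\Theta$. By (4), the function $(\beta_j,F)$ takes equal values at the two ends of $\tilde I_{jk}$. By the tree property, it takes a single value at all $n$ points over $b_j$.

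Since the $\beta_j$ are a basis, we can subtract a constant vector from $F$ to make these $l$ values zero. Then $F(q)$ is fixed by the stabilizer of $q$ for every $q\in\tilde\Theta$. So $F(wq)=wF(q)$ defines a continuous primitive on $W\tilde\Theta$. Thus all periods of κ on $\Sigma^{\rm aff}$ vanish, and $\kappa=0$. Since the form on $H$ is nondegenerate, the $\delta_{jk}$ span $H$.

**Step 5: intersections.** With a suitable sign convention,
$$\delta_{jk}\cdot\delta_{j'k'}=|W|\sum_{w\in W}(\gamma_{jk}\cdot w\gamma_{j'k'})\,(\beta_j,w\beta_{j'}).$$

Let $k=k'$ and $j\neq j'$. All intersection points lie over $z_k$. There is one transversal intersection for each $w\in\{1,r_j,r_{j'},r_jr_{j'}\}$, and none for other $w$. The four terms are equal, because each reflection reverses both its cycle and its root. So
$$\delta_{jk}\cdot\delta_{j'k}=\pm4|W|(\beta_j,\beta_{j'}).$$

Now let $j=j'$, and let $I_{jk}$ and $I_{jk'}$ be adjacent edges of the tree. Only $w=1$ and $w=r_j$ contribute, and they contribute equally. The two curves meet once, at a ramification point. They cross transversally there, because the two segments reach $b_j$ from different directions. So
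$$\delta_{jk}\cdot\delta_{jk'}=\pm2|W|(\beta_j,\beta_j)\ne0 .$$

Join two of the $\delta_{jk}$ by an edge when their product is nonzero. By Step 1 and the tree property, the resulting graph is connected.

**Conclusion.** Let $H'\ne0$ be an invariant subspace. By Step 4, some $\delta_{jk}$ is not orthogonal to $H'$, so $\delta_{jk}\in H'$ by (5). By (5) and Step 5, $H'$ contains all the $\delta_{jk}$. Hence $H'=H$. ∎

## 5. The flows and their periods

For $t\in V$ put $f_t=\sum t_{ik}p_{ik}$. The functions $f_t$ with $t\in V_0$ are exactly the elements of $\mathfrak g_e$. Put $m=h|W|$ and $\Lambda_p=m\lambda_p(H_{\mathbb Z})\subset V$. By Lemma 3(a),
$$\mathcal P_p=V/(V_0+\Lambda_p)$$
is a compact complex torus.

We use Birkhoff factorization with parameters, in the following standard form ([PS, Ch. 8], [Ma]). Let $g:V\times\mathbb C^*\to GL_d(\mathbb C)$ be holomorphic, with $g(0,z)=1$. For $t$ outside a closed analytic subset of $V$ not containing $0$, there is a unique factorization $g=g_-^{-1}g_+$ in which

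- $g_+$ is holomorphic and invertible on $\mathbb C$;
- $g_-$ is holomorphic and invertible on $\mathbb P^1\setminus\{0\}$, with $g_-(\infty)=1$.

The factors are holomorphic in $t$ off that subset and meromorphic on $V$.

If $g$ takes values in $G\subset GL(\mathfrak g)$, so do $g_\pm$. Indeed, $g_+$ and $g_-$ transform the Lie bracket of $\mathfrak g$ into the same tensor. This tensor is holomorphic on $\mathbb P^1$, so it equals its value at infinity, which is the bracket itself. Hence $g_\pm$ take values in $\operatorname{Aut}\mathfrak g$, and then in $G$ by connectedness.

**Proposition 5.** *Let $x\in\mathfrak g$ with $p=\pi(x)\in B^\circ$. There is a meromorphic map $t\mapsto x(t)$ from $V$ to $\mathfrak g$, holomorphic near $0$, with the following properties.*

(a) *$x(0)=x$ and $\pi(x(t))=p$.*

(b) *$\partial_s\,\psi(x(t))=\{\psi,f_s\}(x(t))$ for all $s\in V$ and all $\psi\in\mathbb C(\mathfrak g)$ regular at $x$.*

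(c) *$x(t)$ is periodic with respect to $\Lambda_p$.*

*Proof.* Put $L(z)=x+ze$ and
$$\xi_t(z)=\sum_{i,k}t_{ik}z^{-k}\,\nabla\Phi_i(L(z)).$$
The elements $\nabla\Phi_i(L(z))$ commute with $L(z)$ and with each other. Factor $\exp\xi_t=g_-^{-1}g_+$. Then $g_+L=g_-L$. This function of $z$ is entire and equals $ze+O(1)$ at infinity. So it has the form $x(t)+ze$. This defines $x(t)$ and proves (a).

Differentiating $g_+=g_-\exp\xi_t$ gives
$$(\partial_sg_+)g_+^{-1}-(\partial_sg_-)g_-^{-1}=\sum_{i,k}s_{ik}z^{-k}\,\nabla\Phi_i(x(t)+ze).$$
Comparing the coefficients of $z^0$, we see that $(\partial_sg_+)g_+^{-1}$ equals $\nabla f_s(x(t))$ at $z=0$. Since $x(t)=g_+(0)x$, we get $\partial_sx(t)=[\nabla f_s(x(t)),x(t)]$. This is (b).

To prove (c), let $\kappa\in H_{\mathbb Z}$ and $t=\lambda(\kappa)$. We will factor $\exp\xi_{mt}$ inside the centralizer of $L$.

*A representative of κ.* By the algebraic de Rham theorem and averaging, κ is represented by an equivariant meromorphic form σ that is holomorphic on $\Sigma^{\rm aff}$. For large $R$, the set $\Sigma_R=\{R<|z|<\infty\}\subset\Sigma$ is a union of punctured discs. The residues of σ vanish, so σ has an equivariant primitive $F=\sum a_i(z)\phi_i$ on $\Sigma_R$. The $a_i$ are meromorphic at infinity.

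Let $a_i^+$ be the polynomial part of $a_i$. Subtracting $d\sum a_i^+\phi_i$ from σ, we may assume $a_i^+=0$. The bilinear relation for differentials of the second kind gives
$$\kappa\cdot[\omega_u]=2\pi\sqrt{-1}\sum_{z(q)=\infty}\operatorname{Res}_q(F,\omega_u)=2\pi\sqrt{-1}\,|W|\operatorname{Res}_{z=\infty}\sum_{i,k}u_{ik}a_i(z)z^{k-1}dz .$$
Comparing with (3), we obtain
$$a_i(z)=\sum_{k=1}^{d_i-1}t_{ik}z^{-k}+a_i^-(z),\qquad a_i^-(z)=O(z^{-d_i}).\tag{6}$$

*Exponentiating in $T$.* The periods of σ lie in $Y$, so $E_0=\exp\int\sigma$ is a single-valued holomorphic map $\Sigma^{\rm aff}\to T$. The map
$$E(q)=\prod_{w\in W}w\big(E_0(w^{-1}q)\big)$$
is equivariant, and $d\log E=|W|\sigma$. On each component of $\Sigma_R$, the map $E\exp(-|W|F)$ is a constant fixed by the corresponding element $c$. Since $1+c+\dots+c^{h-1}=0$ on $\mathfrak h$, the $h$-th power of this constant is 1. Thus $E^h=\exp(mF)$ on $\Sigma_R$.

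*Passing to $G$.* The preimage of a small disc $U\subset\mathbb C$ is a union of discs, so $E_0$ has a logarithm on it. Summing over $W$ gives an equivariant logarithm of $E$. By Lemma 2(a), $E^h=\exp\sum a_i^U\phi_i$ over $U$, with $a_i^U$ holomorphic. Define
$$k_+(z)=\exp\sum_i a_i^U(z)\nabla\Phi_i(L(z))\qquad(z\in U).$$
If $z$ is not a branch point, then $L(z)=gy$ for some $g\in G$ and $(z,y)\in\Sigma^{\rm aff}$. In that case $k_+(z)=g\,E(z,y)^h\,g^{-1}$, whatever the choice of the $a_i^U$. So the local definitions agree and give a holomorphic map $k_+:\mathbb C\to G$.

The same formula and (6) show that, for $|z|>R$,
$$k_+=k_-\exp\xi_{mt},\qquad\text{where}\quad k_-=\exp\Big(m\sum_i a_i^-\,\nabla\Phi_i(L)\Big).$$
Since $\nabla\Phi_i(L)=O(z^{d_i-1})$, the map $k_-$ is holomorphic at infinity with value 1. The displayed identity extends it to $\mathbb P^1\setminus\{0\}$.

The maps $k_\pm$ fix $L$ and commute with every $\exp\xi_{t'}$. So if $\exp\xi_{t'}=g_-^{-1}g_+$, then
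$$\exp\xi_{t'+mt}=(g_-k_-)^{-1}(g_+k_+).$$
Hence $x(t'+mt)=x(t')$. ∎

## 6. The principal nilpotent case

**Proposition 6.** *A function $\psi\in\mathbb C(\mathfrak g)$ lies in $K_e$ in each of the following cases.*

(a) *ψ commutes with $\mathfrak g_e$ and with some $f\in A_e\setminus C_e$.*

(b) *ψ commutes with $\mathfrak g_e$, and $\{\psi,p_{ik}\}\in K_e\,\psi$ for all $i,k$.*

(c) *$\{\psi,p_{ik}\}\in K_e$ for all $i,k$, and ψ commutes with some $f\in A_e\setminus S(\mathfrak g)^{\mathfrak g}$.*

*Proof.* Choose a nonempty Zariski open set $O\subset\pi^{-1}(B^\circ)$ on which ψ is regular and π is a submersion. For $x\in O$ define $\ell_x\in V^*$ by $\ell_x(s)=\{\psi,f_s\}(x)$. By Lemma 1, it suffices to show that $\ell_x=0$ for general $x$.

By Proposition 5, $\Psi_x(t)=\psi(x(t))$ is a $\Lambda_p$-periodic meromorphic function on $V$, where $p=\pi(x)$. For $t$ near $0$, its differential is $\ell_{x(t)}$. In cases (a) and (b) it is also $V_0$-invariant, so it descends to $\mathcal P_p$.

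(a) For $p\in\pi(O)$ put
$$V_p=\bigcap_{x\in O\cap\pi^{-1}(p)}\ker\ell_x\ \supset V_0 .$$
By the identity theorem, $s\in V_p$ if and only if $\partial_s\Psi_x=0$ for all $x\in O\cap\pi^{-1}(p)$. So $V_p/V_0$ is the Lie algebra of the closed subgroup of $\mathcal P_p$ that preserves all these functions $\Psi_x$. The Lie algebra of a closed subgroup of a compact torus is spanned over $\mathbb R$ by lattice vectors. Hence, under Lemma 3(a), $V_p/V_0$ corresponds to a subspace $H'_p\subset H_{\mathbb R}$ defined over $\mathbb Q$.

Let $r$ be the largest codimension of $V_p$ in $V$, and suppose $r>0$. Let $B'$ be the set of $p$ where it is attained. This set is the image of the open subset of the $r$-fold fibre product $O\times_B\dots\times_BO$ on which $\ell_{x_1},\dots,\ell_{x_r}$ are independent. The fibre product is smooth over $B$. So $B'$ is Zariski open, and local holomorphic sections show that $V_p$ varies continuously on $B'$.

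A continuous family of rational subspaces is locally constant. Thus the $H'_p$ form a local subsystem over $B'$, and it is proper because $r>0$. The map $\pi_1(B')\to\pi_1(B^\circ)$ is surjective, so Proposition 4 gives $H'_p=0$. That is, $V_p=V_0$ on $B'$.

On the other hand, $\{\psi,f\}=0$ says that $V_p$ contains the vector $\big(\tfrac{\partial f}{\partial p_{ik}}(p)\big)_{k\ge1}$. Since $f\notin C_e$, the polynomial $f$ involves some $p_{ik}$ with $1\le k\le d_i-2$. So this vector is not in $V_0$ for general $p$. This contradiction shows that $r=0$.

(b) We may assume $\psi\neq0$. For general $x$, the functions $\{\psi,p_{ik}\}/\psi\in K_e$ are constant along $x(t)$. So $\Psi_x(t)=\psi(x)\exp\langle t,u\rangle$ for some $u\in V^*$. This is a holomorphic function on the compact torus $\mathcal P_p$, hence a constant. So $\ell_x=0$.

(c) For general $x$, the functions $\{\psi,p_{ik}\}$ are constant along $x(t)$, so $\Psi_x(t)=\psi(x)+\ell_x(t)$. By periodicity, $\ell_x$ annihilates $\lambda(H)$.

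By (1), the same reasoning applies to the linear function ρ in place of ψ. So the covector $(k\,p_{ik}(x))$, which is nonzero for general $x$, also annihilates $\lambda(H)$. By Lemma 3(b), the two covectors are proportional. Hence
$$\{\psi,p_{ik}\}=b\,k\,p_{ik}\quad\text{for all }i,k,\qquad\text{where } b=\{\psi,p_{11}\}/p_{11}.$$
It follows that
$$0=\{\psi,f\}=b\sum_{i,k}k\,p_{ik}\frac{\partial f}{\partial p_{ik}} .$$
The sum is nonzero, because $f$ involves some $p_{ik}$ with $k\ge1$. So $b=0$ and $\ell_x=0$. ∎

## 7. Arbitrary regular μ

Let μ be regular. By (F2) we may assume $\mu\in e+\mathfrak b_-$. We treat two settings together.

- *Classical:* $\mathcal R=S(\mathfrak g)$, $\mathcal A=A_\mu$, $\mathcal C=C_\mu$, and $[\,,]$ is the Poisson bracket.
- *Quantum:* $\mathcal R=U(\mathfrak g)$, $\mathcal A$ is a quantization of $A_\mu$, $\mathcal C=\mathcal C_\mu$, and $[\,,]$ is the commutator.

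In both settings $\mathcal A$ is its own centralizer in $\mathcal R$. This follows from (F5), by passing to symbols in the quantum case. In particular $\mathcal A$ contains the centre. It also contains $\mathfrak g_\mu$, because it contains the constants and a lift of each linear element of $A_\mu$.

Choose free generators $\hat p_{ik}$ of $\mathcal A$ with symbols $p^\mu_{ik}$, such that $\hat p_{i0}$ is central and $\hat p_{i,d_i-1}\in\mathfrak g_\mu$. In the classical case take $\hat p_{ik}=p_{ik}^\mu$. The elements $\hat p_{i0}$ and $\hat p_{i,d_i-1}$ generate $\mathcal C$.

Let $\mathcal D$ be the division ring of fractions of $\mathcal R$, and let $\mathcal K\subset\mathcal D$ be the fraction field of $\mathcal A$.

### Leading terms

Put $M=h^2$. Give $\xi\in\mathfrak g$ degree $M+j$ if $[\rho,\xi]=j\xi$; here $|j|\le h-1$. The Lie bracket lowers degree by $M$. By the Poincaré–Birkhoff–Witt theorem we obtain a filtration of $\mathcal R$ whose associated graded algebra is $S(\mathfrak g)$, with this new grading and its usual Poisson bracket.

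Write $\deg g$ and $\bar g$ for the degree and the leading term of $g$, with $\bar0=0$. They extend to $\mathcal D$ by $\deg(ab^{-1})=\deg a-\deg b$ and $\overline{ab^{-1}}=\bar a/\bar b\in\mathbb C(\mathfrak g)$. For nonzero $a\in\mathcal R$ and $g\in\mathcal D$, the Leibniz rule gives
$$\deg[a,g]\le\deg a+\deg g-M,\qquad
\{\bar a,\bar g\}=\begin{cases}\overline{[a,g]}&\text{if equality holds,}\\0&\text{otherwise.}\end{cases}\tag{7}$$

The leading term of $\hat p_{ik}$ is $p_{ik}$, which has degree $(d_i-k)M+k$. Indeed, since $\mu\in e+\mathfrak b_-$, the difference $p^\mu_{ik}-p_{ik}$ is a sum of terms of ρ-weight less than $k$. Terms of lower PBW order have degree at most $(d_i-k-1)(M+h-1)<(d_i-k)M$.

The $p_{ik}$ are algebraically independent. So the leading term of a polynomial in the $\hat p_{ik}$ is the sum of its monomials of top degree, with each $\hat p_{ik}$ replaced by $p_{ik}$. Every homogeneous element of $K_e$ is a ratio of homogeneous elements of $A_e$, and is therefore the leading term of an element of $\mathcal K$.

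**Lemma 7.** *If $g\in\mathcal D$ does not commute with $\mathcal A$, there is $g_0\in\mathcal K$ with $\overline{g-g_0}\notin K_e$.*

*Proof.* Choose $a\in\mathcal A$ with $[a,g]\ne0$. For $g_0\in\mathcal K$ we have $[a,g-g_0]=[a,g]$, so (7) bounds $\deg(g-g_0)$ from below. Choose $g_0$ for which this degree is minimal. If $\overline{g-g_0}$ were in $K_e$, we could lower the degree by subtracting a further element of $\mathcal K$. ∎

Fix $f\in\mathcal A\setminus\mathcal C$. Split it, as a polynomial in the $\hat p_{ik}$, into $f=f_0+f_1+f_2$. Here $f_0$ collects the monomials in the $\hat p_{i0}$ alone, $f_1$ collects the other monomials lying in $\mathcal C$, and $f_2\ne0$ is the rest. Then
$$\bar f_2\in A_e\setminus C_e,\qquad \overline{f_1+f_2}\in A_e\setminus S(\mathfrak g)^{\mathfrak g}.\tag{8}$$

**Lemma 8.** *If $g\in\mathcal D$ commutes with $f$ and $\mathfrak g_\mu$, then $\bar g\in K_e$ and $g$ commutes with $\mathcal A$.*

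*Proof.* The element $g$ commutes with $\mathcal C$, hence with $f_2$. By (7), $\bar g$ commutes with $\mathfrak g_e$ and $\bar f_2$. So $\bar g\in K_e$ by (8) and Proposition 6(a). The same argument applies to $g-g_0$ for every $g_0\in\mathcal K$. Now use Lemma 7. ∎

**Lemma 9.** *Let $E\subset\mathcal D$ be a finite-dimensional subspace with $[f,E]=0$ and $[\mathfrak g_\mu,E]\subset E$. Then $[\mathfrak g_\mu,E]=0$.*

*Proof.* Suppose not. We first find $g\in E$ such that
$$[\mathfrak g_\mu,g]\ne0\qquad\text{and}\qquad\overline{[a,g]}\in K_e\ \text{ for all }a\in\mathcal A.\tag{9}$$
Since $\mathfrak g_\mu$ is abelian, one of the following two cases occurs.

*Case 1: $\mathfrak g_\mu$ acts nilpotently on $E$.* Choose $g\in E$ that is not $\mathfrak g_\mu$-invariant but has $[\mathfrak g_\mu,g]\subset E^{\mathfrak g_\mu}$. By Lemma 8, $E^{\mathfrak g_\mu}$ commutes with $\mathcal A$. So for $a\in\mathcal A$ and $\xi\in\mathfrak g_\mu$ we have $[\xi,[a,g]]=[a,[\xi,g]]=0$. Also $[f,[a,g]]=0$. Lemma 8, applied to $[a,g]$, gives (9).

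*Case 2: some nonzero $g\in E$ satisfies $[\xi,g]=\nu(\xi)g$ for all $\xi\in\mathfrak g_\mu$, where $0\neq\nu\in\mathfrak g_\mu^*$.* For $a\in\mathcal A$, the element $[a,g]g^{-1}$ commutes with $f$ and $\mathfrak g_\mu$. By Lemma 8,
$$\overline{[a,g]}\in K_e\,\bar g .$$
By (7), it follows that $\{p_{ik},\bar g\}\in K_e\,\bar g$ for all $i,k$.

For $\xi=\hat p_{i,d_i-1}$ we have $\deg\xi>M$ and $\deg[\xi,g]\le\deg g$. So the inequality in (7) is strict, and $\bar g$ commutes with $\mathfrak g_e$. Proposition 6(b) gives $\bar g\in K_e$, and (9) follows.

In either case, Lemma 7 provides $g_0\in\mathcal K$ with $\psi=\overline{g-g_0}\notin K_e$. Since $[a,g-g_0]=[a,g]$ for $a\in\mathcal A$, formulas (7) and (9) give $\{p_{ik},\psi\}\in K_e$ for all $i,k$. Moreover $g-g_0$ commutes with $f-f_0=f_1+f_2$, so ψ commutes with $\overline{f_1+f_2}$. By (8) and Proposition 6(c), $\psi\in K_e$. This is a contradiction. ∎

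## 8. Proofs of the main results

### Sufficiency in Theorems A and B

Let μ be regular, let $f\in\mathcal A\setminus\mathcal C$, and let $g\in\mathcal R$ commute with $f$. The $\mathfrak g_\mu$-module generated by $g$ is finite-dimensional and commutes with $f$. By Lemma 9, $g$ commutes with $\mathfrak g_\mu$. By Lemma 8, it commutes with $\mathcal A$. So $g\in\mathcal A$.

### Rational functions

In the classical setting, let $\psi\in\mathbb C(\mathfrak g)$ commute with $f$. The identity component Γ of the stabilizer of μ in $G$ is commutative, so $\Gamma\cong(\mathbb C^*)^a\times\mathbb C^b$.

Regard $\gamma\psi$ as a rational function of $\gamma\in\Gamma$ with coefficients in $\mathbb C(\mathfrak g)$. Write it as $P(\gamma)/Q(\gamma)$, where $P$ and $Q$ are coprime polynomials in the coordinates of γ, and $Q$ has lexicographic leading coefficient 1. This expression is unique. Let $E\subset\mathbb C(\mathfrak g)$ be the $\mathbb C$-span of the coefficients of $P$ and $Q$.

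Let $X=\{f,\cdot\}$ act on coefficients. Since $f$ is Γ-invariant, $X(P/Q)=0$, so $Q$ divides $XQ$. But $X$ kills the leading coefficient of $Q$. Hence $XQ=0$ and $XP=0$, so $E$ commutes with $f$.

Applying $\gamma_0\in\Gamma$ to the coefficients of $P/Q$ gives $P(\gamma_0\gamma)/Q(\gamma_0\gamma)$. The leading coefficient of $Q(\gamma_0\gamma)$ is a nonzero complex number. By uniqueness, $E$ is Γ-stable.

By Lemma 9, Γ fixes $E$ pointwise. So $P/Q$ does not depend on γ, and ψ is Γ-invariant. Lemmas 8 and 1 give $\psi\in K_\mu$.

### Necessity in Theorems A and B

Suppose μ is not regular. The algebra $\mathfrak g_\mu$ commutes with $A_\mu$ and has dimension greater than $l$. But $A_\mu\cap\mathfrak g$ is spanned by the $l$ vectors $\nabla\Phi_i(\mu)$. So the centralizer of any $f\in A_\mu$ is larger than $A_\mu$.

Suppose μ is regular. By (F1), $\mathfrak g_\mu$ is a limit of Cartan subalgebras. Semicontinuity and (F5) give
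$$\dim S^2(\mathfrak g)^{\mathfrak g_\mu}\ \ge\ \dim S^2(\mathfrak g)^{\mathfrak h}=\binom{l+1}2+N\ >\ \binom{l+1}2+l=\dim\big(A_\mu\cap S^2(\mathfrak g)\big).$$
So some $\mathfrak g_\mu$-invariant $q\in S^2(\mathfrak g)$ lies outside $A_\mu$. It commutes with all of $C_\mu$. Its symmetrization commutes with all of $\mathcal C_\mu$ and lies in no quantization of $A_\mu$. This completes the proofs of Theorems A and B. ∎

### Proof of Corollary C

For $\mathfrak g$ simple of rank at least 2 and regular $\mu\in\mathfrak h$, we have $C_\mu\cap S^2(\mathfrak g)=S^2(\mathfrak h)\oplus\mathbb C\Phi_1$. So $q_\eta\in C_\mu$ exactly when $\alpha(\eta)/\alpha(\mu)$ does not depend on α, that is, when $\eta\in\mathbb C\mu$. Theorem A now gives part 2, which is vacuous in rank 1.

For $\mathfrak g$ simple of rank at least 2, part 1 follows from part 2 and from Theorem A applied to the quadratic element $p^\mu_{l,h-2}\notin C_\mu$.

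For $\mathfrak{sl}_2$ we have $A_\mu=\mathbb C[\Phi_1,\mu]$, and $\{f,\cdot\}=(\partial f/\partial\mu)\{\mu,\cdot\}$ for $f\in A_\mu$. So every $f\in A_\mu\setminus\mathbb C[\Phi_1]$ has the same centralizer as $A_\mu$. That centralizer is $A_\mu$ by [PY]. This applies to $\mu^2$ and to the nonzero elements of $Q_\mu$.

For semisimple $\mathfrak g$, the algebra $A_\mu$ is the tensor product of the algebras attached to the simple ideals. The joint centralizer of one element from each tensor factor is the tensor product of their centralizers. This proves part 1 in general.

For part 3, existence is the theorem of [R2, FFT]. Let $\mathcal A$ be any quantization. As in Vinberg [V], we first identify its quadratic part. It contains $\mathbb C+\mathfrak g_\mu$. For $q\in A_\mu\cap S^2(\mathfrak g)$, it contains $\operatorname{sym}(q)+\xi$ for some $\xi\in\mathfrak g$. Both this element and $\operatorname{sym}(q)$ commute with μ, so $\xi\in\mathfrak g_\mu$. Hence $\operatorname{sym}(q)\in\mathcal A$.

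Let $Z$ be the centralizer in $U(\mathfrak g)$ of all these elements $\operatorname{sym}(q)$. Then $\mathcal A\subset Z$, and part 1 gives $\operatorname{gr}Z\subset A_\mu=\operatorname{gr}\mathcal A$. Therefore $\mathcal A=Z$. ∎
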